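# Complexity of Core Existence in Altruistic Hedonic Games

Claude

*Autonomous unpublished manuscript*

## Abstract

In an altruistic hedonic game, players linked by a network of friendships form coalitions, and each player judges a coalition partly by how well her friends fare in it. If players consult their friends only to break ties, a core-stable partition always exists. For the four standard models in which friends count for more (equal treatment and altruistic treatment, each with averages or minima), verifying core stability is known to be coNP-complete. Whether a core-stable partition must exist has remained open.

In this paper we show that the core can be empty in all four models, and that deciding whether it is nonempty is $\Sigma_2^p$-complete. The same classification holds for the strict core. For averages, we show that a friendship network can simulate any symmetric additively separable game. For minima, hardness holds even if no player has more than nine friends.

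## 1 Introduction

People who form teams often care about how their friends are doing. Altruistic hedonic games [Nguyen *et al.*, 2016; Kerkmann *et al.*, 2022] model this with a single undirected graph of friendships. A player's own valuation is friend-oriented [Dimitrov *et al.*, 2006]: she wants many friends in her coalition and, subject to that, few other members. Her utility combines this valuation with the average or the minimum of her friends' valuations. She may put herself first (SF), treat herself and her friends equally (EQ), or put her friends first (AL). The minimum-based EQ model is also the loyal variant of symmetric friend-oriented games [Bullinger and Kober, 2021].

The basic question about such a model is whether the players can always be partitioned so that no group wants to leave together. Under SF they can [Nguyen *et al.*, 2016; Kerkmann *et al.*, 2022]. For the original, average-based EQ and AL models, Miles recorded the question as open and suspected a positive answer [Miles, 2017]. The closest earlier result is that verifying core stability is coNP-complete in all four EQ and AL models [Rothe and Schlotter, 2025]. This does not settle existence: verification is also coNP-complete under SF [Kerkmann *et al.*, 2022], where the core is never empty. To our knowledge, no empty core was known in any of the four models.

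We answer the question negatively in all four, and determine the complexity of the resulting decision problems. Section 2 gives the definitions. Section 3 translates a quantified formula into a system of competing claims. Section 4 realizes that system in the average-based models, and Section 5 does so in the minimum-based models.

## 2 Definitions from the theory of hedonic games

A *coalition* is a nonempty set of players. In a hedonic game, each player has preferences over the coalitions containing her. Given a partition of the players, a member of a coalition $C$ *gains* if she strictly prefers $C$ to her part, and *loses* if she strictly prefers her part to $C$.

**Definition 1** *A coalition* blocks *a partition if all its members gain. A partition is in the* core *if no coalition blocks it. It is in the* strict core *if every coalition in which someone gains has a member who loses. We call it* firm *if every coalition other than its parts has a member who loses.*

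Firm partitions are in the strict core, which is contained in the core. Our reductions produce games that have either a firm partition or an empty core, so they handle both solution concepts at once.

Let $G$ be a friendship graph on $n$ players, and let $d_C(i)$ be the number of friends of $i$ in $C$. A player counts $n$ for each friend in her coalition and $-1$ for each other fellow member. Her *valuation* is therefore
$$\mathrm{val}_i(C)=(n+1)\,d_C(i)-|C|+1 .$$
We follow the conventions of [Rothe and Schlotter, 2025].

**Definition 2** *Under AL, let $F_i(C)$ be the set of friends of $i$ in $C$. Under EQ, let it also contain $i$. The* score *$s_i(C)$ is the average or the minimum, according to the model, of $\mathrm{val}_j(C)$ over $j\in F_i(C)$. It is $0$ if $F_i(C)$ is empty. The utility of $i$ is $s_i(C)$ under EQ, and $\mathrm{val}_i(C)+w\,s_i(C)$ under AL, where $w\ge n^4$.*

This gives the models avg-EQ, avg-AL, min-EQ and min-AL. In each, a higher score is strictly preferred, because distinct scores differ by at least $1/n^2$ and valuations differ by less than $n^2$. Also, a player who is isolated in $G$ strictly prefers being alone to any other coalition.

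**Definition 3 (CORE-EXISTENCE, STRICT-CORE-EXISTENCE)** *For a fixed model, the input is a friendship graph. The question is whether the core (respectively, the strict core) is nonempty.*

We use one other class of games as an intermediate step.

**Definition 4** *A* symmetric additive game *has an integer weight $a_{ij}=a_{ji}$ for each pair of distinct agents. The utility of agent $i$ in coalition $J$ is $a_i(J)=\sum_{j\in J\setminus\{i\}}a_{ij}$.*

## 3 Representing formulas by competing claims

We reduce from the following $\Sigma_2^p$-complete problem [Stockmeyer, 1976].

**Definition 5 (EXISTS-UNSAT)** *The input is a CNF formula $\psi(x,y)$, with at most three literals per clause, on two lists of variables. The question is whether some assignment $\alpha$ to $x$ makes $\psi(\alpha,y)$ unsatisfiable.*

Our encoding combines two known devices. Cycles of length two choose truth values, as in the hardness proof for kernels of digraphs [Chvátal, 1973]. A cycle of length three empties the core unless the rest of the instance switches it off, as in [Conitzer and Sandholm, 2003].

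Build a digraph whose vertices, called *claimants*, are $A$, $B$, $H$, and one $X_\ell$ for each literal $\ell$ over $x$. Its arcs, called *tokens*, are

- $HA$, $AB$ and $BH$, which form a directed cycle;
- an arc from $X_\ell$ to $X_{\neg\ell}$, for each literal $\ell$ over $x$;
- an arc $t_\ell$ from $X_{\neg\ell}$ to $H$, for each literal $\ell$ over $x$.

The tail of a token is its *owner*, and the head is its *rival*. Each claimant other than $H$ has one *bundle*, the set of all tokens incident to it. The claimant $H$ has the bundle
$$\{HA,BH\}\cup\{t_\ell:\ell\text{ is true under }\alpha\}$$
for each $\alpha$ such that $\psi(\alpha,y)$ is satisfiable.

**Definition 6** *A set $S$ of claimants is* admissible *if it contains at most one of $A,B,H$ and at most one of each pair $X_\ell,X_{\neg\ell}$. An* objection *to $S$ consists of a claimant $P\notin S$ and a bundle of $P$ in which no token with rival $P$ has its owner in $S$.*

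For an assignment $\alpha$ to $x$, put $S_\alpha=\{A\}\cup\{X_\ell:\ell\text{ is true under }\alpha\}$. The bundles of these claimants are pairwise disjoint.

**Lemma 1** *If $\psi(\alpha,y)$ is unsatisfiable, there is no objection to $S_\alpha$. If $\psi$ is a no-instance, there is an objection to every admissible set.*

**Proof**: For the first statement, $B$ cannot object because of $AB$. If $\ell$ is true under $\alpha$, then $X_{\neg\ell}$ cannot object because of the token from $X_\ell$. Any bundle of $H$ comes from an assignment other than $\alpha$, so it contains some $t_\ell$ with $\ell$ false under $\alpha$. The owner $X_{\neg\ell}$ of this token is in $S_\alpha$.

For the second statement, let $S$ be admissible. If $H\in S$, then $B$ objects. If neither $H$ nor $A$ is in $S$, then $A$ objects. If $A\in S$, choose $\alpha$ so that $\ell$ is true whenever $X_\ell\in S$. Since $\psi(\alpha,y)$ is satisfiable, $H$ has a bundle for $\alpha$, and it objects with that bundle. ∎

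## 4 Core existence is hard when players average

For additive games, core existence is $\Sigma_2^p$-complete [Woeginger, 2013]. Peters extended this to symmetric weights and to the strict core [Peters, 2017]. Our simulation perturbs utilities slightly and may break ties, so we need a version of Peters's theorem in which the stable partition is firm. We include a proof.

**Lemma 2** *From $\psi$ one can construct in polynomial time a symmetric additive game, with polynomially bounded weights, that has a firm partition if $\psi$ is a yes-instance and an empty core otherwise.*

**Proof**: Add a token $t_\ell$ for each literal over $y$, and a token $t_{c,\ell}$ for each literal $\ell$ of each clause $c$. These new tokens have rival $H$ and no owner. Declare the following pairs to *conflict*: $t_\ell$ and $t_{\neg\ell}$; two tokens of the same clause; and $t_{c,\ell}$ and $t_{\neg\ell}$.

The tokens of a claimant are those of which it is the owner or the rival. The tokens of $H$ fall into $h$ classes: $\{HA\}$, $\{BH\}$, one class per variable and one per clause. Any two tokens in a class conflict. Call a conflict-free set of tokens of $H$ *full* if it meets every class. A full set specifies an assignment to all variables and a true literal in each clause. Hence deleting the new tokens maps the full sets of $H$ onto its bundles. For any other claimant, the only full set is its bundle.

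The agents are the tokens, together with a *leader* and a *partner* for each claimant. Let $r$ be the number of agents, $M=2r$ and $L=4Mr$. The weights are as follows.

- A token has weight $2M$ with its owner's leader and $M$ with its rival's leader.
- Two nonconflicting tokens have weight $-1$.
- The leader and partner of $P$ have weight $W_P-1$. Here $W_H=(h+1)M$, and for $P\ne H$, $W_P$ is the total weight between the leader and the bundle.
- All other pairs have weight $-L$.

The leader of $P$ gets $W_P$ from a full set, and at most $W_P-M$ from any other conflict-free set of its tokens.

Call a coalition *acceptable* if all its members have nonnegative utility. The positive weights at any agent sum to less than $L$. So an acceptable coalition is a singleton, a leader with its partner, or a leader with a conflict-free set of its tokens. In an acceptable coalition, a token gets $0$ alone, a utility in $(r,2r]$ with its rival's leader, and more than $3r$ with its owner's leader.

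First suppose $\psi(\alpha,y)$ is unsatisfiable. Put the leaders of $S_\alpha$ with their bundles and the other leaders with their partners. Leave everyone else alone. All utilities are nonnegative, and they are positive for agents who are not alone. Let $J$ be a coalition that is not a part. If $J$ is unacceptable or a singleton, someone loses. If $J$ is a leader with its partner, or with a set of tokens that is not full, the leader loses. Otherwise $J$ is the leader of some $P\notin S_\alpha$ with a full set. By Lemma 1, one of these tokens moves from its owner to its rival, and loses. So the partition is firm.

Now suppose $\psi$ is a no-instance and some partition is in the core. Every part is acceptable, or a singleton would block. Every leader is with its partner or with a full set, or it would block with its partner. Let $S$ be the set of claimants whose leaders have full sets. This set is admissible, since each forbidden pair of claimants shares a token that lies in all their full sets.

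Take an objection by some $P$, and extend its bundle to a full set. By joining this set, the leader of $P$ improves from $W_P-1$ to $W_P$. Each token in the set either is currently alone or moves from its rival to its owner. So this coalition blocks, a contradiction. ∎

We next replace each agent by a large group of players. Friendships between groups supply positive weights, and the dislike of large coalitions supplies negative ones. The difficulty is that an altruistic player may be glad to abandon her group and keep just one well-connected friend elsewhere. We prevent this by giving slightly lower degree to every player who has an outside friend.

**Lemma 3** *Consider a symmetric additive game with $r\ge2$ agents and weights in $[-L,L]$, where $L$ is a positive integer. In time polynomial in $r$ and $L$, one can construct a friendship graph with the following properties under both avg-EQ and avg-AL. If the additive game has a firm partition, so does the altruistic game. If the additive game has an empty core, so does the altruistic game.*

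**Proof**: Set
$$b=18L,\qquad q=10br,\qquad n=10qr-1,$$
so that $n+1=q^2/b$. Replace each agent $i$ by a group $T_i$ of $q$ players, and add $n-qr$ isolated players.

Between $T_i$ and $T_j$ place $k_{ij}=18a_{ij}+b$ edges, with no two of the edges between groups sharing an endpoint. Call their endpoints *ports*. Since $0\le k_{ij}\le2b$, the number $\pi_i=\sum_{j\ne i}k_{ij}$ of ports in $T_i$ is at most $2br<q$. It is also divisible by three, so we can divide the ports of each group into triples. Make any two players of a group friends unless they are in the same triple.

Write $\sigma_v(C)=s_v(C)/(n+1)$. If $F_v(C)$ is nonempty, then $\sigma_v(C)$ is the average of $d_C$ over $F_v(C)$, minus $(|C|-1)b/q^2$.

Every port has $q-2$ friends in the whole graph. If $C$ does not contain all of $T_i$, then each nonport in $C\cap T_i$ has at most $q-2$ friends in $C$. Every friend of a member of $T_i$ is either in $T_i$ or a port. Hence
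$$\sigma_v(C)\le q-2\qquad\text{if } v\in C\cap T_i\text{ and }T_i\not\subseteq C. \tag{1}$$

Next let $C=T(J):=\bigcup_{j\in J}T_j$, with $i\in J$ and $v\in T_i$. Call $q-1-d_C(u)$ the *deficiency* of $u$. It is $0$ for a nonport, $1$ for a port whose outside friend is in $C$, and $2$ for any other port. The deficiencies in $T_i$ sum to
$$\Delta=2\pi_i-\sum_{j\in J\setminus\{i\}}k_{ij}=2\pi_i-18a_i(J)-b(|J|-1),$$
and $0\le\Delta\le0.4q$.

The set $F_v(C)$ arises from $T_i$ by deleting at most three players and adding at most one. Its size is between $q-3$ and $q$, and its total deficiency is within $6$ of $\Delta$. So its average deficiency differs from $\Delta/q$ by at most
$$\frac{6}{q-3}+\frac{3\Delta}{q(q-3)}\le\frac{7.2}{q-3}\le\frac8q .$$
Put $\beta_i=q-1-(2\pi_i+b)/q+b/q^2$, which does not depend on $J$. Substituting $|C|=q|J|$ and the expression for $\Delta$ gives
$$\Bigl|\,\sigma_v(T(J))-\beta_i-\frac{18\,a_i(J)}{q}\Bigr|\le\frac8q. \tag{2}$$
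Additive utilities are integers, and $18>2\cdot8$. So whenever agent $i$ strictly prefers $J$ to $J'$, every member of $T_i$ strictly prefers $T(J)$ to $T(J')$. Moreover, $2\pi_i+b+8\le5br=q/2$, so (2) yields
$$\sigma_v(T(J))\ge q-\tfrac32\qquad\text{if }a_i(J)\ge0. \tag{3}$$

First suppose the additive game has a firm partition. All utilities in it are nonnegative. Replace each part $J$ by $T(J)$, and leave the isolated players alone. Let $C$ be a coalition that is not a part. If $C$ contains an isolated player, she loses. If $C$ contains some but not all of a group, those members lose by (1) and (3). Otherwise $C=T(J)$, where $J$ is not a part of the original partition. Some agent $i$ loses in $J$, so the members of $T_i$ lose in $C$. The new partition is therefore firm.

Now suppose the altruistic game has a partition in its core. The isolated players are alone. If a group $T_i$ were divided among several parts, then (1) would apply to all its members, and $T_i$ would block by (3). So the remaining parts are unions of groups, and they induce a partition of the agents. If $J$ blocked that partition, $T(J)$ would block the given one. Thus the additive game has a nonempty core. ∎

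**Theorem 1** *Under avg-EQ and under avg-AL, the core can be empty, and both CORE-EXISTENCE and STRICT-CORE-EXISTENCE are $\Sigma_2^p$-complete.*

**Proof**: Each problem asks whether there is a partition such that every coalition passes a polynomial-time test, so it is in $\Sigma_2^p$. Together, Lemmas 2 and 3 map yes-instances of EXISTS-UNSAT to games with a firm partition, and no-instances to games with an empty core. ∎

## 5 Taking minima keeps it hard, even with few friends

A minimum does not add up small contributions, so these models need a different construction. Everything in this section holds for both min-EQ and min-AL.

Define the *level* of $v$ in $C$ to be $0$ if she has no friend in $C$, and otherwise the minimum of $d_C$ over $F_v(C)$. At level $\lambda\ge1$ her score is $(n+1)\lambda-|C|+1>0$. At level $0$ it is at most $0$. So **a player prefers a higher level and, at equal positive levels, a smaller coalition.**

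Rothe and Schlotter use private gadgets to impose degree and size bounds on coalitions that block one specified partition [Rothe and Schlotter, 2025]. We use gadgets for the same purpose, but they must constrain every partition in the core.

Let $\Gamma$ be a triangle-free graph. Form the friendship graph $\Gamma^+$ by giving each vertex $v$ two new *helpers*, which form a triangle $Z_v$ with $v$. These are the only triangles of $\Gamma^+$. Call a nonempty set of vertices of $\Gamma$ *dense* if it induces a subgraph of minimum degree at least three.

**Lemma 4** *(a) In any partition in the core of $\Gamma^+$, the part of each vertex $v$ of $\Gamma$ is either $Z_v$ or a dense set.*

*(b) Extend a family of disjoint dense sets to a partition, as follows. If $v$ is in one of the sets, its two helpers form a part. Otherwise $Z_v$ is a part. Then every coalition in which nobody loses is a part or is dense.*

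**Proof**: For (a), suppose the part $D$ of $v$ is not $Z_v$. A helper of $v$ outside $D$ has level at most $1$. If both helpers are in $D$, they have level at most $2$, and $|D|\ge4$. So both helpers gain in $Z_v$, except possibly when exactly one of them is in $D$.

Suppose $v$ has level at most $1$. Then $v$ gains in $Z_v$, so exactly one helper must be in $D$. If $|D|=2$, that helper has level $1$, and $Z_v$ blocks anyway. If $|D|\ge3$, then $v$ blocks with the other helper, who has level $0$. We conclude that every vertex of $\Gamma$ has level at least $2$. In particular, none is with exactly one of its helpers.

Suppose $v$ has level $2$. Then $Z_v$ blocks unless $|D|=3$. In that case $D$ induces a path, whose middle vertex belongs to $\Gamma$ and has level $1$. This is impossible.

Hence every vertex of $\Gamma$ in $D$ has level at least $3$, and so has neither of its helpers in $D$. It also has a friend in $D$ whose level is at least $3$, so its own degree in $D$ is at least $3$. These vertices thus form a dense set. If $D$ had other members, this set would block, because it keeps its levels and is smaller.

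For (b), let nobody lose in $C$. Then no member has level $0$. If some member has level $1$, then $|C|=2$, and $C$ is one of the helper pairs of the partition. Otherwise all levels in $C$, and hence all degrees, are at least $2$. If a vertex $v$ of $\Gamma$ has level $2$ in $C$, then its part is $Z_v$ and $|C|\le3$, so $C=Z_v$. This case applies whenever $C$ contains a helper, since $C$ then contains the helper's whole triangle. In the remaining case $C$ has no helpers and all levels are at least $3$, so $C$ is dense. ∎

We now build $\Gamma$ from the claimants and tokens of Section 3. It consists of disjoint cycles, called *rings*, and further vertices, called *connectors*. There is a ring for each claimant, a ring $U_\ell$ for each literal over $x$ or $y$, and one more ring $R$. The *rival ring* of $t_\ell$ is $U_\ell$. The rival ring of any other token is the ring of its rival.

To *link* a connector $k$ times to a ring means to create $k$ new vertices on that ring, each adjacent to the connector. Rings have no other vertices. The connectors are as follows.

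- Each token has two *keys* and four *guards*, with both keys adjacent to all four guards. Each guard is linked twice to the owner's ring. Each key is linked three times to the rival ring.
- Each variable and each clause has a *test*. It is linked twice to $H$, and once to $U_\ell$ for each literal $\ell$ of that variable or clause.
- A *filler* is linked three times to $H$ and once to some $U_\ell$. We add fillers until all rings $U_\ell$ have the same length, which is at least $8$.
- There are $j$ *spokes*, each linked three times to $R$. One spoke $\rho$ is also linked three times to $H$. We choose $j\ge3$ below.

Every ring has at least eight vertices. List them connector by connector, and place them around the ring in positions $1,3,5,\dots$ followed by $2,4,6,\dots$. Then no connector is adjacent to two consecutive ring vertices, so $\Gamma$ is triangle-free. Ring vertices have degree $3$. The maximum degree of $\Gamma$ is $7$, attained by the keys, so that of $\Gamma^+$ is $9$.

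The *completion* of a collection of rings consists of their vertices, all neighbors of those vertices in $\Gamma$, and both keys of each token whose guards are included. For a claimant $P\ne H$, let $K_P$ be the completion of its ring. Define $K_R$ in the same way. For a set $\Lambda$ of literals, let $K_H(\Lambda)$ be the completion of $H$ and the rings $U_\ell$ with $\ell\in\Lambda$.

Call $\Lambda$ a *cover* if it contains a literal of every variable and of every clause. The *standard coalitions* are the sets $K_P$, the set $K_R$, and the sets $K_H(\Lambda)$ for covers $\Lambda$.

If $\Lambda$ has exactly one literal per variable, the size of $K_H(\Lambda)$ is a number $m$ that depends on neither $\Lambda$ nor $j$. The covers of this kind are precisely the satisfying assignments of $\psi$. Every other cover gives size at least $m+8$. Since $|K_R|=4j$, we can choose $j$ so that
$$m<|K_R|\le m+4. \tag{4}$$

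**Lemma 5** *Standard coalitions are dense. Every dense set $D$ contains a ring and has the following properties.*

*(a) A key in $D$ has level $4$ if $D$ contains both keys of its token and the owner's ring, but not the rival ring. Every other member of $D$ has level $3$.*

*(b) Each ring in $D$ lies in a standard coalition $K$ such that $K\setminus D$ consists of at most one key from each token owned by the claimant of $K$. (For $K_R$, this means $K_R\subseteq D$.) The set $K\cap D$ is dense.*

**Proof**: In a standard coalition, ring vertices, fillers and spokes have degree at least $3$. So do tests, by the definition of a cover. Guards have degree $4$, and keys have degree $3$ or $4$. Removing one key of an owned token only lowers the degrees of its guards to $3$. This proves both density statements.

A dense set containing a ring vertex contains all three of its neighbors. It therefore contains the whole ring and all connectors linked to it. Every member of $D$ other than a key has a ring vertex as a neighbor in $D$, so it has level $3$. The same holds for a key whose rival ring is in $D$. Any other key in $D$ has only guards as neighbors. Then $D$ contains the owner's ring and all four guards, and each guard has degree $2$ plus the number of keys present. This proves (a), and shows that $D$ contains a ring.

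For (b), if $D$ contains the owner's ring of a token, it contains the guards, and hence at least one key. If $D$ contains some $U_\ell$, it contains the test of that variable. This test has only two neighbors outside $H$, so $D$ contains $H$. Finally, if $D$ contains $H$, it contains every test, and each test needs a third neighbor. So $\Lambda=\{\ell:U_\ell\subseteq D\}$ is a cover, and we can take $K=K_H(\Lambda)$. ∎

In particular, a key has level $4$ in a standard coalition of its owner, and level $3$ in one of its rival.

**Theorem 2** *Under min-EQ and under min-AL, the core can be empty, and both CORE-EXISTENCE and STRICT-CORE-EXISTENCE are $\Sigma_2^p$-complete, even if every player has at most nine friends.*

**Proof**: Membership follows as in Theorem 1. For hardness, map $\psi$ to $\Gamma^+$, which takes polynomial time.

First suppose $\psi(\alpha,y)$ is unsatisfiable. The sets $K_R$ and $K_P$ for $P\in S_\alpha$ are disjoint. Extend them to a partition as in Lemma 4(b). To prove that it is firm, it suffices to show that a dense set $D$ in which nobody loses is a part.

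If the owner of a token is in $S_\alpha$, then $D$ cannot contain the rival ring, because the keys would fall from level $4$ to level $3$. By Lemma 1, this excludes the ring of every claimant outside $S_\alpha\cup\{H\}$.

Suppose $D$ contains $H$ or some $U_\ell$. By Lemma 5(b), it contains all of some standard $K_H(\Lambda)$ except possibly one key. In particular it contains $\rho$, whose level is $3$ in both $D$ and $K_R$. Since $\rho$ does not lose, (4) gives
$$|K_H(\Lambda)|\le|D|+1\le|K_R|+1\le m+5.$$
Thus $\Lambda$ is a satisfying assignment, and it determines a bundle of $H$. By Lemma 1, this bundle has a token with rival $H$ and owner in $S_\alpha$. Its rival ring is in $D$, which is impossible.

So $D$ contains $R$ or the ring of some $P\in S_\alpha$. Let $K$ be the corresponding part. For each token owned by its claimant, $D$ contains a key. That key must keep level $4$, so $D$ contains both keys. Hence $K\subseteq D$. The ring vertices of $K$ have level $3$ in both sets and do not lose, so $D=K$. The partition is firm.

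Now suppose $\psi$ is a no-instance and some partition is in the core. By Lemma 4(a), each vertex of $\Gamma$ is in its triangle or in a dense part.

Let $D$ be a dense part, and choose $K$ as in Lemma 5(b). No member of $K\cap D$ has a lower level in $K\cap D$ than in $D$. Indeed, a key of $K$ that has level $4$ in $D$ has its rival ring outside $D$. Its token is therefore owned by the claimant of $K$, and both keys lie in $K\cap D$. It follows that $K\cap D$ blocks unless it equals $D$. So every dense part lies in a single standard coalition and contains that coalition's rings.

Let $S$ be the set of claimants whose rings lie in dense parts. Suppose $S$ contained two of $A,B,H$, or both $X_\ell$ and $X_{\neg\ell}$. For a token between them, the rival's part would contain both keys, and the owner's part would contain at least one. These parts would coincide, although no standard coalition contains the rings of two claimants. Thus $S$ is admissible.

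By Lemma 1, some $P\notin S$ has an objection. If $P\ne H$, let $K=K_P$. If $P=H$, let $K=K_H(\Lambda)$ for a satisfying assignment $\Lambda$ that gives the objecting bundle. We check that every $v\in K$ gains.

If $v$ is currently in its triangle, its level rises from $2$ to at least $3$. Otherwise its part is $K_R$, or lies in a standard coalition of a claimant in $S$. In the first case $v=\rho$ and $P=H$. Then $v$ keeps level $3$ in a smaller coalition, by (4). In the second case $v$ is a key of a token in the bundle that joins $P$ to a member of $S$. By the definition of an objection, $P$ is the owner of this token, so the level of $v$ rises from $3$ to $4$. Hence $K$ blocks, a contradiction. ∎

For a concrete empty core, keep only the claimants $A,B,H$ and the keys and guards of their three tokens. Then $\Gamma$ has three rings of length $14$ and $18$ connectors, so $\Gamma^+$ has $180$ players. Each claimant has one bundle, and the second half of the proof applies with the tests, fillers and spokes omitted.

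## 6 Conclusions and future research

The guarantee of a stable partition under selfish-first preferences fails in all four standard models that give friends more weight. In each of them, existence is $\Sigma_2^p$-complete for both the core and the strict core. Unless the polynomial hierarchy collapses, neither existence nor nonexistence therefore has short, efficiently checkable certificates in general.

Several questions remain. Our average-based construction uses large degrees and isolated players, and we do not know whether hardness persists on connected graphs of bounded degree. For minima, we have not determined the smallest maximum degree that permits an empty core. It would also be interesting to adapt the constructions to altruistic coalition formation games [Kerkmann *et al.*, 2023], where players care about friends outside their own coalition as well.
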